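\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{On the number of clique-saturating pairs in arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a pair of vertices of a graph \emph{$K_{p+1}$-saturating} if its common neighborhood contains a $K_{p-1}$. Balogh and Liu showed that a $K_4$-free graph with $n$ vertices and more than $n^2/4$ edges has at least $\frac{2n^2}{33}-O(n)$ $K_4$-saturating pairs. We prove this without the assumption of $K_4$-freeness. More generally, for every $p\ge3$ and every $m\le\binom n2$, we determine up to $O(n)$ the minimum number of $K_{p+1}$-saturating pairs over all graphs with $n$ vertices and $m$ edges. Up to $\mathrm{ex}(n,K_{p+1})$ edges, it agrees with the minimum for $K_{p+1}$-free graphs found by Wang, Yang and Zheng. One edge later it jumps a second time, for $K_4$ from $\frac{n^2}{6}$ to $\frac{5n^2}{18}$, and a different construction becomes optimal.
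\end{abstract}

\section{Introduction}
Throughout, $p\ge3$ is fixed, $q:=p-1$, and implicit constants depend only on $p$. We write $N(U)$ for the common neighborhood of a vertex set $U$, and $u\sim v$ if $u$ and $v$ are adjacent. The $r$-partite Tur\'an graph on $n$ vertices is $T_r(n)$, and it has $t_r(n)$ edges.

A non-edge of a $K_{p+1}$-free graph is a \emph{$K_{p+1}$-saturating edge} if adding it produces a $K_{p+1}$. Let $f_{p+1}(n,m)$ be the least number of these in a $K_{p+1}$-free graph with $n$ vertices and $m$ edges. Subgraphs of $T_{p-1}(n)$ have none. Erd\H{o}s and Tuza (see~\cite{E}) found that for $K_4$ one more edge forces quadratically many, and they conjectured that the minimum is about $n^2/16$. Balogh and Liu found the correct constant.

\begin{theorem}[Balogh--Liu~\cite{BL}]\label{BL}
$f_4(n,\lfloor n^2/4\rfloor+1)=\frac{2n^2}{33}+O(n)$.
\end{theorem}

He, Ma, Ma and Ye~\cite{HMMY} proved the analogue for all cliques, which had been conjectured in~\cite{BL}. Wang, Yang and Zheng~\cite{WYZ} then determined $f_{p+1}(n,m)$ up to $O(n)$ for all $t_{p-1}(n)<m\le t_p(n)$, and Qi~\cite{Q} found its exact value for $m\ge t_p(n)-\lfloor n/p\rfloor$. Other forbidden graphs are treated in~\cite{CH}, and a spectral version in~\cite{Li}.

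All of these results concern graphs with a forbidden subgraph. We remove this hypothesis. In an arbitrary graph $G$, call a pair $\{u,v\}$ \emph{saturating} if $N(u)\cap N(v)$ contains a $K_{p-1}$, that is, if $uv$ lies in a $K_{p+1}$ of $G+uv$. Let $g_{p+1}(G)$ be the number of saturating pairs of distinct vertices, and let $g_{p+1}(n,m)$ be its minimum over \emph{all} graphs with $n$ vertices and $m$ edges. In a $K_{p+1}$-free graph these pairs are exactly the saturating edges. Thus $g_{p+1}(n,m)\le f_{p+1}(n,m)$, and $g_{p+1}(n,m)$ is defined for every $m\le\binom n2$.

The answer is given by a function $\Phi$ of the density $\alpha$ of non-edges. For $1/p\le\alpha<1/q$, let
\[
\Phi(\alpha)=\min\Big\{k^2+\frac{x^2}{q}:\ k,x\ge0,\ k+x\le1,\ \frac{q-1}{q}(1-k)^2+2kx\ge1-\alpha\Big\}.
\]
For a vector $\xi=(z,c,x,y,w)$, put $|\xi|=(q-1)z+c+x+y+w$ and
\begin{align*}
\alpha_0(\xi)&=(q-1)z^2+(x+w)^2+y^2+2c(y+w),\\
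\beta_0(\xi)&=2(q-1)z(y+w)+2y(x+w)+2cw.
\end{align*}
Let $\beta_1(\xi)=\beta_0(\xi)+2cy$ if $x=0$, and $\beta_1(\xi)=\beta_0(\xi)$ otherwise. Let $\Xi$ be the set of nonnegative $\xi$ with $|\xi|=1$ and $w\le y$. For $0\le\alpha<1/p$, let
\[
\Phi(\alpha)=1-\max\{\beta_1(\xi):\ \xi\in\Xi,\ \alpha_0(\xi)\le\alpha\}.
\]
The maximum exists because $\Xi$ is compact and $\beta_1$ is upper semicontinuous on it.

\begin{theorem}\label{main}
Let $n$ be large and $t_{p-1}(n)<m\le\binom n2$. Put $r=p-1$ if $m\le t_p(n)$ and $r=p$ otherwise, and let $\alpha=\min\{1-2m/n^2,\ 1/r-1/n^2\}$. Then
\[
g_{p+1}(n,m)=\Phi(\alpha)\frac{n^2}{2}+O(n).
\]
Moreover,\\
(i) $g_{p+1}(n,m)=f_{p+1}(n,m)+O(n)$ whenever $m\le t_p(n)$, and\\
(ii) $g_{p+1}(n,t_p(n)+1)=\big(\frac12-\frac{p-1}{p^2}\big)n^2+O(n)$.
\end{theorem}

The second term in the definition of $\alpha$ only corrects for the rounding in $t_r(n)$, and it matters for at most $O(1)$ values of $m$. The lower bounds come from the next theorem, which holds for all $n$.

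\begin{theorem}\label{lower}
Let $G$ be any graph on $n$ vertices, and let $\alpha=1-2e(G)/n^2$.\\
(i) If $1/p\le\alpha<1/q$, then $2g_{p+1}(G)+n\ge\Phi(\alpha)n^2$.\\
(ii) If $\alpha<1/p$, then $2g_{p+1}(G)+n\ge\max\{\Phi(\alpha),\,1-2q/p^2\}\,n^2$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Section~\ref{upper} gives the upper bounds, using $K_{p+1}$-free graphs when $m\le t_p(n)$. So (i) follows from the main formula. Theorem~\ref{lower} gives the lower bounds when $\alpha=1-2m/n^2$.

Otherwise $m=t_r(n)+O(1)$. A graph $G$ with $m>t_r(n)$ edges has a vertex of degree at least $\Delta(T_r(n))=t_r(n+1)-t_r(n)$. Adding a non-adjacent twin of this vertex gives a graph with more than $t_r(n+1)$ edges, and every new saturating pair contains the twin. After fewer than $r$ such steps we reach a graph $G'$ whose order $n'$ is divisible by $r$. Then $g_{p+1}(G')\le g_{p+1}(G)+O(n)$ and
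\[
1/r-O(1/n)\le1-2e(G')/n'^2\le1/r-2/n'^2\le\alpha.
\]
As $\Phi$ is non-increasing on each of its two intervals, it suffices to apply Theorem~\ref{lower} to $G'$.
\end{proof}

\noindent\textbf{Remark:} (i) For $p=3$ and $1/3\le\alpha<1/2$, the constraint defining $\Phi$ forces $k+4x>2$, so $k^2+x^2/2>4/33$ by Cauchy--Schwarz. Hence \emph{every} graph with $n$ vertices and more than $n^2/4$ edges has at least $\frac{2n^2}{33}-\frac n2$ $K_4$-saturating pairs. Up to $O(n)$, the values of $g_4(n,m)$ at $m=t_2(n)$, $t_2(n)+1$, $t_3(n)$ and $t_3(n)+1$ are
\[
0,\qquad\frac{2n^2}{33},\qquad\frac{n^2}{6},\qquad\frac{5n^2}{18}.
\]

\noindent(ii) Once $K_{p+1}$ is allowed, adjacent pairs have to be counted: a clique together with isolated vertices has no saturating non-edge. For the excluded case $p=2$, a lemma of F\"uredi~\cite{F} shows that at least $m-\lfloor n/2\rfloor$ pairs have a common neighbor.

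\medskip
\noindent(iii) We do not determine the linear term. For $K_{p+1}$-free graphs at the first threshold, the lower bounds in~\cite{BL,HMMY} have a better linear term than Theorem~\ref{lower}.

\medskip
Section~\ref{upper} contains the constructions. The two parts of Theorem~\ref{lower} need different methods, and they are proved in Sections~\ref{sparse} and~\ref{dense}.

\section{Upper bound constructions}\label{upper}
Deleting edges creates no saturating pair, so it is enough to find graphs with at least $m$ edges. Let $\alpha$ be as in Theorem~\ref{main}, and note that $(1-\alpha)n^2/2\ge m$.

\medskip
\noindent\textbf{Construction for $m\le t_p(n)$:} These are the graphs of~\cite{BL,HMMY,WYZ}. Let $(k,x)$ attain $\Phi(\alpha)$, and put $k'=\lceil kn\rceil$ and $x'=\lceil xn\rceil+q$. If $k'+x'>n$, then $\Phi(\alpha)\ge(k+x)^2/p\ge1/p-O(1/n)$, and we use $T_p(n)$.

Otherwise choose in $T_q(n-k')$ an induced copy of $T_q(x')$ with classes $V_1,\dots,V_q$, and join it completely to a new independent set $V_0$ of size $k'$. The resulting graph is $p$-partite, and every $K_p$ in it is a transversal of $V_0,\dots,V_q$. So every saturating pair lies inside some $V_i$, and there are at most $\Phi(\alpha)n^2/2+O(n)$ of them. The number of edges is
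\[
t_q(n-k')+k'x'\ge\frac{q-1}{2q}n^2+k'\Big(x'-\frac{q-1}{q}\Big(n-\frac{k'}2\Big)\Big)-q.
\]
With $(kn,xn)$ in place of $(k',x')$, the first two terms on the right sum to at least $(1-\alpha)n^2/2$. Since $\alpha<1/q$, both factors of the second term are then positive. Passing to $(k',x')$ therefore increases this term by at least $q$, so there are at least $m$ edges.

\medskip
\noindent\textbf{Construction for $m>t_p(n)$:} Take a clique $C$ and independent sets $X,Y,W$, and completely join consecutive members of the sequence $C,X,Y,W$. F\"uredi and Maleki introduced this graph in their study of edges in pentagons (see~\cite{GHV}). Now add independent sets $Z_1,\dots,Z_{q-1}$, each joined to all vertices outside it. Pairs of the following kinds have a $(q-1)$-partite common neighborhood, so they are not saturating:
\[
Z_i\times(Y\cup W),\qquad Y\times(X\cup W),\qquad C\times W,\qquad\text{and }C\times Y\text{ if }X=\emptyset.
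\]
Twice the number of edges equals
\[
n^2-|C|-\Big(\sum_i|Z_i|^2+(|X|+|W|)^2+|Y|^2+2|C|(|Y|+|W|)\Big).
\]
Let $\xi$ attain $\Phi(\alpha)$. Since
\[
\frac1p>\alpha_0(\xi)=(q-1)z^2+(x+w)^2+(y+c)^2-c(c-2w)\ge\frac1p-c(c-2w),
\]
we have $c>2w$. Give $Z_i,C,X,Y,W$ the sizes $zn,cn,xn,yn,wn$, rounded up or down at random so that the sum is always $n$ and each size has the correct expectation. Some outcome has at least $m-cn/2-O(1)$ edges. Moving $j$ vertices from $Y$ to $C$ gains $j(|C|-|W|)+\binom j2\ge j(cn/2-2)+\binom j2$ edges. So for a large constant $j$ we get at least $m$ edges and at most $(1-\beta_1(\xi))n^2/2+O(n)$ saturating pairs. If this move is impossible because $|Y|<j$, then $w\le y=O(1/n)$. In that case $\Phi(\alpha)=1-O(1/n)$ and we use $K_n$.

Finally, for Theorem~\ref{main}(ii), add an edge inside one class of $T_p(n)$. The other vertices of that class form no saturating pair with a vertex of another class. This gives $qn^2/p^2-O(n)$ non-saturating pairs.

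\section{Proof of Theorem~\ref{lower}(i)}\label{sparse}
From now on pairs are ordered and may have equal entries. Every vertex counts as its own non-neighbor, and $(v,v)$ is saturating if $N(v)$ contains a $K_q$. Let $I(u,v)$ and $S(u,v)$ be the indicator functions of the non-adjacent and the saturating pairs. For a function $F$ on pairs and weightings $\mu,\nu$ of the vertices, put $F(\mu,\nu)=\sum_{u,v}F(u,v)\mu(u)\nu(v)$. A vertex or a set used as an argument stands for its indicator function. In this section $\mu$ is the uniform probability weighting, so
\begin{equation}\label{uniform}
I(\mu,\mu)=\alpha,\qquad\sigma:=S(\mu,\mu)\le\frac{2g_{p+1}(G)+n}{n^2}.
\end{equation}

The proofs in~\cite{BL,HMMY,WYZ} split the graph into a maximum packing of copies of $K_p$ and a remainder. We follow this plan with a fractional packing. Duality then replaces the switching argument of~\cite{HMMY,WYZ}, and it also controls the copies of $K_{p+1}$.

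Give the copies $R$ of $K_p$ weights $\omega_R\ge0$ such that $\pi:=\sum_R\omega_R\mathbf 1_R\le\mu$ and $k:=\sum_R\omega_R$ is maximum. Tur\'an's theorem gives $k>0$. Call $R$ \emph{used} if $\omega_R>0$. Let $h=\mu-\pi$, let $H$ be its support, and let $s=1-pk$ be its total weight. By linear programming duality and complementary slackness, there is a vertex weighting $\tau\ge0$ such that
\[
\tau(R)\ge1\text{ for all }R,\qquad\tau(R)=1\text{ for used }R,\qquad\tau=0\text{ on }H.
\]
For a used $R$, let $A_R$ be the set of vertices of $H$ with exactly one non-neighbor in $R$. Put $a_R=h(A_R)$ and $b_R=\pi(N(R))$. Finally, let $F=I+S$.

\begin{lemma}\label{packing}
Let $R$ and $R'$ be used. Then\\
(i) $H$ is $K_p$-free and disjoint from $N(R)$;\\
(ii) $S(h,h)\ge a_R^2/q$;\\
(iii) $F(R,t)\ge2$ for every vertex $t$, and $F(R,t)=p$ for $t\in N(R)$;\\
(iv) $F(R',t)\ge2+|R'\cap N(R)|$ for $t\in A_R$.
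\end{lemma}
\begin{proof}
If $v\in R$ and $t\in N(R-v)$, then $R-v+t$ is a $K_p$, so $\tau(t)\ge\tau(v)$. Since $\tau(R)=1$, it follows that $\tau>0$ on $N(R)$. As $\tau$ vanishes on $H$, we get (i). It also follows that the non-neighbor in $R$ of a vertex of $A_R$ has $\tau$-weight $0$. So $A_R$ is covered by at most $q$ of the sets $N(R-v)$. All pairs within such a set are saturating, and Cauchy--Schwarz gives (ii).

For (iii), note that $(v,t)$ is saturating whenever $v\in R$ and $t\in N(R-v)$. This settles the cases in which $t$ has at most one non-neighbor in $R$, and the others are trivial.

For (iv), the vertex $t$ forms a saturating pair with every vertex of $N(R)$, so we are done if $I(R',t)\ge2$. Otherwise, by (i), $t$ has a unique non-neighbor $v'$ in $R'$. The pair $(v',t)$ contributes $2$ to $F(R',t)$, and $v'\notin N(R)$ because $\tau(v')=0$.
\end{proof}

With $s=1-pk$ regarded as a function of $k$, define
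\begin{align*}
\Lambda(k,\ell)&=pk^2+4ks+\frac{s^2}q-2k\ell,\\
\Gamma(k,\ell)&=2pk^2+4ks+\frac{s^2+\ell^2}q=\frac2p+\frac1q\Big(\ell^2-\frac{p-2}ps^2\Big).
\end{align*}

\begin{lemma}\label{two}
There is an $\ell\ge0$ such that $\alpha\ge\Lambda(k,\ell)$ and $\alpha+\sigma\ge\Gamma(k,\ell)$.
\end{lemma}
\begin{proof}
Choose $R$ with probability $\omega_R/k$, and put $\ell=\mathbb E(a_R+b_R/2)$. Since $H$ is $K_p$-free, the Motzkin--Straus theorem~\cite{MS} gives $I(h,h)\ge s^2/q$. Also $I(R,\pi)\ge pk-b_R$ and $I(R,h)\ge2s-a_R$. Expanding $\alpha=I(\pi+h,\pi+h)$ gives the first inequality.

By Lemma~\ref{packing}(iii), $F(\pi,\pi)\ge2pk^2+(p-2)k\,\mathbb Eb_R$. For each used $R$, Lemma~\ref{packing} also gives $F(\pi,h)\ge2ks+a_Rb_R$ and $F(h,h)\ge(s^2+a_R^2)/q$. Hence
\[
\alpha+\sigma\ge2pk^2+4ks+\frac{s^2}q+\mathbb E\Big(\frac{a_R^2}q+2a_Rb_R+(p-2)kb_R\Big).
\]
As $b_R\le pk$, we have $(p-2)kb_R\ge b_R^2/3$. So the expectation is at least $\mathbb E\big[(a_R+b_R/2)^2\big]/q\ge\ell^2/q$.
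\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}(i)]
Take $(k,\ell)$ from Lemma~\ref{two}. If $\ell>s$, then $\Gamma(k,\ell)\ge2/p$, and the two inequalities also hold at $(1/p,0)$, where $\Lambda=1/p$ and $\Gamma=2/p$. So we may assume that $0\le\ell\le s$.

Decrease $\ell$ continuously to $0$, and then decrease $k$ to $0$. Along this path $\Gamma$ does not increase, and at its end $\Lambda=1/q>\alpha$. Hence some point of the path has $\Lambda=\alpha$ and $\Gamma\le\alpha+\sigma$. At this point put $x=qk+\ell$. Then $k+x\le1$, and direct expansion gives
\[
1-\alpha=1-\Lambda=\frac{q-1}q(1-k)^2+2kx,\qquad\sigma\ge\Gamma-\Lambda=k^2+\frac{x^2}q.
\]
Thus $\sigma\ge\Phi(\alpha)$, and \eqref{uniform} finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{lower}(ii)}\label{dense}
Here we optimize over vertex weights, in the spirit of Motzkin and Straus~\cite{MS} and of F\"uredi and Maleki~\cite{FM}. This reduces the problem to the following statement about stationary weightings.

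\begin{lemma}\label{key}
Let $\mu$ be a positive probability weighting of a graph $G$, and let $B$ be a symmetric $\{0,1\}$-valued function on pairs that vanishes on all saturating pairs. Put $\alpha=I(\mu,\mu)$ and $\beta=B(\mu,\mu)$. Suppose that $\alpha<1/p$ and $\beta>\alpha$, and that for some $\lambda\ge1$ and some $M$,
\begin{equation}\label{stat}
\lambda I(v,\mu)-B(v,\mu)=M\qquad\text{for every vertex }v.
\end{equation}
Then $\lambda>1$ and $\beta\le\varphi(\alpha)$, where $\varphi(\alpha):=\min\{1-\Phi(\alpha),\,2q/p^2\}$.
\end{lemma}

Until this lemma is proved, we work under its hypotheses. Write
\[
\bar d(v)=I(v,\mu),\qquad d(v)=1-\bar d(v),\qquad b(v)=B(v,\mu),\qquad\psi=\lambda I-B.
\]
Averaging \eqref{stat} gives $M=\lambda\alpha-\beta$. Call a copy $P$ of $K_p$ \emph{light} if $\sum_{v\in P}\bar d(v)<1$. We begin with a weighted form of the greedy argument for degree sums in cliques (see~\cite{BN}).

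\begin{lemma}\label{light}
There is a light $K_p$.
\end{lemma}
\begin{proof}
Build a maximal clique $v_1,v_2,\dots$, always choosing $v_i$ to minimize $\bar d$ among the common neighbors of its predecessors. The non-neighborhoods of its vertices cover $G$, so there is a least $j$ with $\sum_{i\le j}\bar d(v_i)\ge1$. For $i<j$, let $a_i=\bar d(v_i)$, and let $V_i$ be the set of vertices whose first non-neighbor in the sequence is $v_i$. Let $a_j=1-\sum_{i<j}a_i\le\bar d(v_j)$, and let $V_j$ be the set of remaining vertices. For $i<j$ we have $\mu(V_i)\le a_i$ and $\bar d(v_i)\le\bar d(v_j)$. Therefore
\[
\frac1p>\alpha\ge\sum_{i\le j}\mu(V_i)\bar d(v_i)\ge\sum_{i\le j}a_i\bar d(v_i)\ge\sum_{i\le j}a_i^2\ge\frac1j.
\]
So $j>p$, and $\{v_1,\dots,v_p\}$ is light.
\end{proof}

A \emph{core} is a maximal clique $K$ that contains a light $K_p$, say $P$. Every vertex has a non-neighbor in $K$, so $K\ne P$. Let $D_K$ be the set of vertices with at most $q$ neighbors in $K$. A vertex outside $D_K$ forms a saturating pair with every vertex of $K$, so $b(u)\le\mu(D_K)$ for all $u\in K$. Furthermore,
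\[
1+(|K|-p)\mu(D_K)\le\sum_{u\in K}\bar d(u)<1+\sum_{u\in K\setminus P}\bar d(u).
\]
Hence
\begin{equation}\label{witness}
\bar d(u)>\mu(D_K)\ge b(u)\qquad\text{for some }u\in K.
\end{equation}
If $\lambda=1$, this contradicts $\bar d(u)-b(u)=M=\alpha-\beta<0$. So $\lambda>1$, and we may define
\[
\eta=\frac M{\lambda-1},\qquad U=\{v:\bar d(v)<\eta\},\qquad L=V(G)\setminus U.
\]
Since $\beta>\alpha$, we have $\eta<\alpha<1/p$. In particular $L\ne\emptyset$. Equation \eqref{stat} reads $b(v)-\eta=\lambda(\bar d(v)-\eta)$. Thus $b(v)\ge\bar d(v)\ge\eta$ for all $v\in L$.

\begin{lemma}\label{structure}
(i) Every core $K$ satisfies $K\subseteq U$, $L\subseteq D_K$ and $\mu(D_K)<\eta$. In particular, $\mu(L)<\eta$.\\
(ii) Every clique in $U$ lies in a core, and all pairs in $U$ are saturating.\\
(iii) If $v\in L$ and $Q$ is a $K_q$ in $U\cap N(v)$, then $Q+v$ is a maximal clique.
\end{lemma}
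\begin{proof}
(i) The vertex in \eqref{witness} is not in $L$, so $\mu(D_K)<\eta$. Then $b<\eta$ on $K$, whence $K\subseteq U$. Every $K_p$ in $U$ is light, so any clique containing it lies in a core. Consequently no vertex of $L$ is adjacent to all vertices of a $K_p$ in $U$. This gives $L\subseteq D_K$. A core exists by Lemma~\ref{light}, so $\mu(L)<\eta$.

(ii) Since $\mu(L)<\eta<1/p$, any $q$ or fewer vertices of $U$ have a common neighbor in $U$, and any $p$ or fewer have a common neighbor in $G$. The first claim follows. Given two vertices of $U$, we can greedily choose a $K_{q-1}$ in $U$ within their common neighborhood, and then extend it there to a $K_q$.

(iii) Suppose that $v'\in N(Q+v)$. By the proof of (i), $N(Q+v)\subseteq L$. We claim that every vertex $t$ satisfies
\[
1-I(v,t)+B(v',t)\le I(Q,t)+\mathbf 1_L(t).
\]
If $t\in N(Q)$, then $B(v',t)=0$, and $t\sim v$ implies $t\in L$. If $t$ has a unique non-neighbor $u\in Q$ and $t\sim v$, then the clique $Q-u+v$ shows that $B(v',t)=0$. The other cases are trivial. Averaging over $t$ gives $1-\bar d(v)+b(v')<p\eta<1$, so $b(v')<\bar d(v)\le b(v)$. Exchanging $v$ and $v'$ gives the opposite inequality, a contradiction.
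\end{proof}

For $0\le s\le1/p$, let $\xi_s=(s,1-qs,0,s/2,s/2)\in\Xi$. Then
\begin{equation}\label{xis}
\alpha_0(\xi_s)=2s-\Big(q+\frac12\Big)s^2,\qquad\beta_1(\xi_s)=2s-\frac32s^2=\alpha_0(\xi_s)+(q-1)s^2,
\end{equation}
and $\alpha_0(\xi_s)$ takes every value in $[0,1/p]$. These vectors suffice when
\begin{equation}\label{big}
\big((2q+1)\lambda-3\big)\eta\ge2(\lambda-1).
\end{equation}

\begin{lemma}\label{easy}
If \eqref{big} holds, then $\beta\le\varphi(\alpha)$.
\end{lemma}
\begin{proof}
Choose $s$ with $\alpha_0(\xi_s)=\alpha$. Then
\[
\lambda\alpha-\beta_1(\xi_s)=2(\lambda-1)s-\frac{(2q+1)\lambda-3}2s^2\le(\lambda-1)\Big(2s-\frac{s^2}\eta\Big)\le(\lambda-1)\eta=\lambda\alpha-\beta.
\]
So $\beta\le\beta_1(\xi_s)\le1-\Phi(\alpha)$. Also $\beta_1(\xi_s)\le1/p+(q-1)/p^2=2q/p^2$.
\end{proof}

\begin{lemma}\label{type}
If \eqref{big} fails, then there are $v\in L$ and a copy $Q$ of $K_q$ in $U\cap N(v)$. Moreover, $\beta\le2q/p^2$ and $\lambda^2-\lambda>2(q-1)$.
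\end{lemma}
\begin{proof}
Suppose that there are no such $v$ and $Q$. Inequality \eqref{big} is equivalent to
\begin{equation}\label{big2}
2(\lambda-1-M)\le2(q-1)\lambda\eta+(\lambda-1)\eta,
\end{equation}
and \eqref{stat} says that $\lambda-1-M=\lambda d(v)-(1-b(v))$ for every $v$. Take $v\in L$ and a maximal clique $Q'$ of $G[U\cap N(v)]$, possibly empty. Then $|Q'|\le q-1$ and $N_1:=N(Q'+v)\subseteq L$. If $|Q'|\le q-2$ or $N_1=\emptyset$, then $d(v)\le(q-1)\eta$, which gives \eqref{big2}.

Otherwise take $v'\in N_1$. Our supposition gives $N_2:=N(Q'+v')\subseteq L$. Let $\nu=\mu(N_1\cap N_2)$, so that $0\le\nu<\eta$ and $\mu(N_1)+\mu(N_2)\le\eta+\nu$. Each $u\in Q'$ forms saturating pairs with all of $U$ and, because of the clique $Q'-u+v+v'$, with all of $N_1\cap N_2$. So $\lambda\bar d(u)=M+b(u)\le\lambda\eta-\nu$. Also
\[
d(v)\le\sum_{u\in Q'}\bar d(u)+\mu(N_1),\qquad1-b(v)\ge\mu(N_2),
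\]
and symmetrically for $v'$. Adding the equations for $v$ and $v'$, we obtain
\[
2(\lambda-1-M)\le2(q-1)(\lambda\eta-\nu)+(\lambda-1)(\eta+\nu).
\]
The right side is affine in $\nu$. Its value at $\nu=\eta$ is $2qM$, which is less than the left side because $p\eta<1$. So it is decreasing in $\nu$, and its value at $\nu=0$ gives \eqref{big2}. This contradiction shows that $v$ and $Q$ exist.

By Lemma~\ref{structure}(iii), no vertex of $N(Q)$ is adjacent to $v$, and all of them form saturating pairs with $v$. Hence $\lambda-M=\lambda d(v)+b(v)\le(\lambda+1)q\eta$, that is, $\eta\ge\lambda/(p\lambda+q-1)$. It follows that
\[
\beta\le\frac\lambda p-(\lambda-1)\eta\le\frac{2q\lambda}{p(p\lambda+q-1)}\le\frac{2q}{p^2}.
\]
Since \eqref{big} fails, it also follows that
\[
0>\lambda\big((2q+1)\lambda-3\big)-2(\lambda-1)(p\lambda+q-1)=2(q-1)+\lambda-\lambda^2.\qedhere
\]
\end{proof}

From now on we assume that \eqref{big} fails, and we fix $v$ and $Q$ as in Lemma~\ref{type}. Note that $\lambda>2$ and $\lambda^2>2q$. The next lemma extracts from a core a function that will play the role of the clique $C$ in the construction.

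\begin{lemma}\label{kappa}
There is a function $\kappa\ge0$ on $V(G)$ with $\sum_t\mu(t)\kappa(t)\le M$ such that\\
(i) $\kappa\ge\lambda-1$ on $L$, and $\kappa\ge\lambda$ on $L\cap N(Q)$;\\
(ii) if $u\in Q$, $v'\in L\cap N(Q-u)$ and $\kappa(v')<\lambda-1/\lambda$, then $\kappa\ge1$ on $U\cap N(Q-u+v')$.
\end{lemma}
\begin{proof}
Take a core $K\supseteq Q$, and put $r=|K|$, $\rho=p\lambda/(\lambda-1)$ and $\Psi(t)=\psi(K,t)-\lambda$. Outside $D_K$ we have $\Psi\ge0$, while for $t\in D_K$,
\begin{equation}\label{Psi}
\Psi(t)\ge\lambda(r-p)-B(K,t)=\lambda(r-\rho)+\rho-B(K,t)\ge(\lambda-1)(r-\rho).
\end{equation}
Since $\rho M=p\lambda\eta<\lambda$, equation \eqref{stat} gives
\[
(\lambda-1)(r-\rho)\mu(D_K)\le\sum_t\mu(t)\Psi(t)=rM-\lambda<(r-\rho)M.
\]
As $(\lambda-1)\mu(D_K)<M$, this forces $r>\rho$. So $\kappa:=\Psi/(r-\rho)$ is nonnegative and has mean at most $M$. Part (i) follows from \eqref{Psi}, because $L\subseteq D_K$ and $B(K,t)\le q<\rho$ for $t\in N(Q)$.

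In (ii), let $j=B(K,v')$. By \eqref{Psi}, $j-\rho>(r-\rho)/\lambda$. Let $t\in U\cap N(Q-u+v')$. Every neighbor of $t$ in $K\setminus(Q-u)$ forms a saturating pair with $v'$, because of the clique $Q-u+t$. Hence $I(K,t)\ge j-q+1$. Also $B(K,t)=0$ by Lemma~\ref{structure}(ii). Thus $\Psi(t)\ge\lambda(j-q)>r-\rho$.
\end{proof}

Call $\xi=(z,c,x,y,w)$ \emph{balanced with value $\theta$} if
\begin{equation}\label{bal}
\lambda z-y-w=\lambda y+(\lambda-1)w=\lambda(x+w)-y=\lambda(c+y)-(q-1)z-x-w=\theta
\end{equation}
and either $w=0$ or $(\lambda-1)c=(q-1)z$. These are the stationarity conditions for the construction.

\begin{lemma}\label{balanced}
Some $\xi\in\Xi$ is balanced with a value $\theta\in(0,M]$.
\end{lemma}
\begin{proof}
By scaling, it suffices to find a nonnegative balanced $\xi$ with $w\le y$ and $0<\theta\le M|\xi|$. We shall define a nonnegative combination $T$ of $\kappa$ and of functions $\psi(a,\cdot)$, with coefficients summing to $|\xi|$, and show that $T(t)\ge\theta$ for every vertex $t$. Averaging over $t$ then gives $\theta\le M|\xi|$.

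\medskip
\noindent\textbf{Case 1:} \emph{Every $t\in L\cap N(v)$ with exactly one non-neighbor in $Q$ has $\kappa(t)\ge\lambda-\lambda/q$.}

Let $z=x=\lambda+1$, $y=\lambda$, $w=0$ and $c=qz/\lambda$. This vector is balanced with value $\theta=\lambda^2$, and $c<2q<\lambda^2$. Put
\[
T(t)=c\kappa(t)+z\psi(Q,t)+y\psi(v,t).
\]
If $t\in N(Q)$, then $y\psi(v,t)=\lambda y=\theta$ by Lemma~\ref{structure}(iii). The other two terms have a nonnegative sum: for $t\in U$ we have $\psi(Q,t)=0$, and for $t\in L$ we have $c\kappa(t)\ge\lambda c=qz$. If $t\in U\setminus N(Q)$, then $T(t)\ge\lambda z-y=\theta$. Finally, if $t\in L\setminus N(Q)$, then
\[
T(t)\ge c\kappa(t)+(\lambda-q)z-y=\theta-c(\lambda-\kappa(t)).
\]
If $t\not\sim v$ or $t$ has two non-neighbors in $Q$, this bound improves by at least $\lambda^2>c$, which suffices as $\kappa(t)\ge\lambda-1$. Otherwise $t$ forms a saturating pair with its unique non-neighbor $u\in Q$, because of the clique $Q-u+v$. The bound then improves by $z=c\lambda/q$, which suffices by the assumption of this case.

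\medskip
\noindent\textbf{Case 2:} \emph{Some $v'\in L\cap N(v)$ has a unique non-neighbor $u\in Q$ and $\kappa(v')<\lambda-\lambda/q$.}

Since $\kappa(v')\ge\lambda-1$, we have $\lambda<q$. Since $\lambda/q>1/\lambda$, Lemma~\ref{kappa}(ii) applies to $u$ and $v'$. For $0\le w\le\lambda-1$, let
\[
y=\lambda,\qquad z=\lambda+1+w,\qquad x=\lambda+1-w/\lambda,\qquad c=x+\lambda w.
\]
At $w=0$, the quantity $(\lambda-1)c-(q-1)z$ equals $(\lambda-q)(\lambda+1)<0$. At $w=\lambda-1$, it exceeds $(\lambda-1)\lambda^2-2(q-1)\lambda$, which is positive by Lemma~\ref{type}. Choose $w$ where it vanishes. Then \eqref{bal} holds with $\theta=\lambda^2+(\lambda-1)w$, so the vector is balanced. Moreover,
\[
w\le y\le x\le z,\qquad x\le\lambda y,\qquad\lambda w\le c\le\lambda x,\qquad\theta=c-x+\lambda y-w.
\]
Let $Q'=Q-u$, so that $uvv'$ is a path in $N(Q')$. Put
\[
E(t)=c\kappa(t)+z\psi(Q',t),\qquad T(t)=E(t)+x\psi(u,t)+y\psi(v,t)+w\psi(v',t).
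\]
We always have $E(t)\ge\lambda zI(Q',t)$. Indeed, $B(Q',t)=0$ for $t\in U$, and $c\kappa(t)\ge(\lambda-1)c=(q-1)z$ for $t\in L$. We shall also use that two vertices of $N(Q')$ with a common neighbor in $N(Q')$ form a saturating pair. There are four possibilities for $t$.

(a) \emph{$t\notin N(Q')$.} Then $T(t)\ge\lambda z-x-y-w=\theta-x$, and we must gain $x$. If $t\in U$, we gain $x$ from $B(u,t)=0$. If $t\not\sim u$, or $t\not\sim v$, or $I(Q',t)\ge2$, we gain $\lambda x$, $\lambda y$ or $\lambda z$, respectively. Otherwise $t\in L$, and $t$ forms a saturating pair with its unique non-neighbor $a\in Q'$, because of the clique $Q-a+v$. This gains $z$ in the estimate for $E(t)$.

(b) \emph{$t\in N(Q')$ and $t\sim v$.} Then $t\not\sim u$ by Lemma~\ref{structure}(iii), and $B(u,t)=B(v',t)=0$. If $t\not\sim v'$, then $T(t)\ge\lambda x-y+\lambda w=\theta$. Suppose that $t\sim v'$. Then $t\in L$, since otherwise $Q'+t+v$ would be a maximal clique by Lemma~\ref{structure}(iii). All pairs in the $(p+1)$-clique $Q'+v+v'+t$ are saturating, so $T(t)\ge(\lambda-1)c+\lambda x\ge\lambda(w+x)\ge\theta$.

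(c) \emph{$t\in U\cap N(Q')$ and $t\not\sim v$.} The sum $x\psi(u,t)+y\psi(v,t)$ equals $\lambda y$ if $t\sim u$, and it is at least $\lambda x+(\lambda-1)y\ge\lambda y$ otherwise. The sum $E(t)+w\psi(v',t)$ is at least $(\lambda-1)w$ if $t\not\sim v'$. If $t\sim v'$, it is at least $c-w\ge(\lambda-1)w$ by Lemma~\ref{kappa}(ii). Hence $T(t)\ge\lambda y+(\lambda-1)w=\theta$.

(d) \emph{$t\in L\cap N(Q')$ and $t\not\sim v$.} If $t\sim u$, then $\kappa(t)\ge\lambda$ and $B(v,t)=0$, so $E(t)\ge c$ and $T(t)\ge c-x+\lambda y-w=\theta$. If $t\not\sim u$ and $t\sim v'$, then again $B(v,t)=0$, and $T(t)\ge(\lambda-1)x+\lambda y-w\ge\theta$. If $t$ is adjacent to neither, then $T(t)\ge(\lambda-1)(x+y+w)\ge\lambda y+(\lambda-1)w=\theta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
We have shown that $\lambda>1$. By Lemmas~\ref{easy} and~\ref{type}, it remains to prove that $\beta\le1-\Phi(\alpha)$ when \eqref{big} fails. Take $\xi$ and $\theta$ from Lemma~\ref{balanced}, and let $J$ be the quadratic form $\lambda\alpha_0-\beta_0$. Since $\xi$ is balanced, the partial derivative of $J$ at $\xi$ is $2(q-1)\theta$ with respect to $z$. It is $2\theta$ with respect to each of $c,x,y$, and also with respect to $w$ if $w>0$. Hence
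\[
J(\xi')=\theta+J(\xi'-\xi)
\]
for every $\xi'$ with $|\xi'|=1$, provided that its last coordinate vanishes when $w=0$.

Let $\xi^-=(0,1,0,0,0)$ and $\xi^+=(z,0,x,y+c,w)$. As $J(\xi^-)=0$, we have $J(\xi^--\xi)=-\theta<0$. Also $J(\xi^+-\xi)=-\lambda c^2\le0$. So $J\le\theta\le M$ on the segments from $\xi$ to $\xi^-$ and from $\xi$ to $\xi^+$, both of which lie in $\Xi$. Now $\alpha_0(\xi^-)=0$, while $\alpha_0(\xi^+)\ge1/p$, because it is the sum of the squares of $p$ numbers with sum $1$. Thus some $\xi'$ on these segments has $\alpha_0(\xi')=\alpha$, and
\[
1-\Phi(\alpha)\ge\beta_0(\xi')=\lambda\alpha-J(\xi')\ge\lambda\alpha-M=\beta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}(ii)]
Let $G$ and $\alpha$ be as in the theorem, let $B=1-S$, and let $\mu_0$ be the uniform probability weighting. By \eqref{uniform}, it suffices to show that $B(\mu_0,\mu_0)\le\varphi(\alpha)$.

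Call a number \emph{critical} if it equals $I(\mu,\mu)$ for a probability weighting $\mu$ such that $I(\cdot,\mu)$ is constant on the support of $\mu$. Two such weightings $\mu,\mu'$ with the same support satisfy $I(\mu,\mu)=I(\mu,\mu')=I(\mu',\mu')$. So there are finitely many critical numbers.

Take a non-critical $\gamma\in(\alpha,1/p)$, and let $\mu$ maximize $B(\mu,\mu)-I(\mu,\mu)$ over the probability weightings with $I(\mu,\mu)\le\gamma$. We claim that the maximum is at most $\varphi(\gamma)-\gamma$. This number is nonnegative, by \eqref{xis} and because $2q/p^2\ge1/p$, so we may assume that the maximum is positive. Restrict $G$ and $B$ to the support of $\mu$. The function $B$ still vanishes on all saturating pairs. If $I(\mu,\mu)<\gamma$, then optimality gives \eqref{stat} with $\lambda=1$, which Lemma~\ref{key} excludes. So $I(\mu,\mu)=\gamma$. Since $\gamma$ is not critical, the Lagrange multiplier rule for the inequality constraint gives \eqref{stat}, where $\lambda-1\ge0$ is the multiplier. Lemma~\ref{key} now proves the claim.

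In particular, $B(\mu_0,\mu_0)-\alpha\le\varphi(\gamma)-\gamma$. As $\Xi$ is compact and $\beta_1$ is upper semicontinuous, $\limsup_{\gamma\downarrow\alpha}\varphi(\gamma)\le\varphi(\alpha)$. Letting $\gamma$ decrease to $\alpha$ gives $B(\mu_0,\mu_0)\le\varphi(\alpha)$.
\end{proof}

\end{document}
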